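\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Higher order equations on planar Lipschitz domains]{The sharp order of the $L^p$ range for higher order elliptic equations on planar Lipschitz graph domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dirichlet and regularity problems for a real, homogeneous, constant coefficient elliptic operator of order $2m$ on a Lipschitz domain are known to be solvable in $L^p$ for $|p-2|<\varepsilon$. We determine the size of $\varepsilon$ in the plane. For domains above graphs with Lipschitz constant $M\ge1$, the best $\varepsilon$ is comparable to $M^{1-2m}$. In particular, it is of order $M^{-3}$ for the biharmonic equation and the Stokes system.
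\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Common notation}
\begin{tabular}{ll}
$L$ & an elliptic operator of order $2m$ on $\R^2$, fixed throughout;\\
$\Omega$ & the domain $\{z=(x,y):y>\varphi(x)\}$, where $|\varphi'|\le M$, $M\ge1$;\\
$\sigma$ & arc length on $\p\Omega$;\\
$\tau$ & the unit tangent $(\tau_1,\tau_2)$ to $\p\Omega$, with $\tau_1>0$;\\
$\|\cdot\|_p$, $p'$ & the norm of $L^p(\sigma)$, and the exponent $p/(p-1)$;\\
$NF(z)$ & the supremum of $|F|$ over the cone $z+\{y>2M|x|\}$;\\
$c$, $C$ & positive constants depending only on $L$;\\
$\lesssim$ & an inequality whose constant may also depend on $M$ and $p$.
\end{tabular}

\section{Introduction}\label{s1}

Boundary value problems on Lipschitz domains are usually solved first in $L^2$, by a Rellich identity. A self-improvement argument then extends the solution to $L^p$ for $|p-2|<\varepsilon$. Domains with corners show that $\varepsilon$ tends to zero as the Lipschitz constant grows, and one would like to know how fast.

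For the Laplacian the existence of $\varepsilon$ is due to B.~Dahlberg \cite{Da}. In the plane one can say more, because harmonic functions are conformally invariant. The theory developed by C.~Kenig \cite{Ke} solves the Dirichlet problem above every graph with Lipschitz constant $M$ for
$$
p>1+\frac2\pi\arctan M .
$$
A wedge shows that this is optimal. Thus $\varepsilon$ is of order $1/M$.

Dahlberg, Kenig and Verchota \cite{DKV} proved the existence of $\varepsilon$ for the biharmonic equation, and Fabes, Kenig and Verchota \cite{FKV} treated the Stokes system. Verchota \cite{Ve} then handled all powers of the Laplacian. Finally, J.~Pipher and G.~Verchota \cite{PV} obtained the theorem for all real homogeneous elliptic operators with constant coefficients. Later work, such as \cite{Sh}, enlarged the range for the Dirichlet problem on the side $p>2$. On the side $p<2$, to our knowledge, the order of $\varepsilon$ has not been determined for any operator of order greater than two, even in the plane. Conformal invariance is lost. Moreover, perturbation arguments based on layer potentials bring in the norm of the Cauchy integral on the boundary, which itself grows like a power of $M$ \cite{Mu}.

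In this paper we answer the question for planar graph domains. For every real homogeneous elliptic operator of order $2m$ with constant coefficients, we show that the best $\varepsilon$ satisfies
\begin{equation}\label{e:main}
c\,M^{1-2m}\le\varepsilon\le C\,M^{1-2m}.
\end{equation}
The new part is the lower bound. It says that no Lipschitz graph is worse than a single corner, up to a constant factor in $\varepsilon$. The upper bound comes from the singular exponents of a wedge. These go back to Williams \cite{Wi} for the biharmonic equation, and are studied for general operators by Kozlov, Maz'ya and Rossmann \cite{KMR}. We include a short proof of what we need.

We represent solutions by analytic functions with values in a finite-dimensional algebra, following Douglis \cite{Do}; see also Soldatov \cite{So}. If $H$ is such a function, Cauchy's theorem $\int H^2\,dZ=0$ amounts to $2m$ identities of Rellich type. A suitable combination of them is coercive, with constant $M^{1-2m}$. To pass to $L^p$ without further loss, we prove that
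\begin{equation}\label{e:intro}
\Big|\int_{\p\Omega}|H|^{p-2}H^2\,dZ\Big|\le C|p-2|\int_{\p\Omega}|H|^p\,d\sigma
\end{equation}
with $C$ \emph{independent of the Lipschitz constant}. With a constant depending on $M$, this would follow from the commutator estimates of Rochberg and Weiss \cite{RW} and Iwaniec and Sbordone \cite{IS}. We obtain the uniform bound by combining a Bellman function with a Green formula, a scheme familiar from, for example, \cite{PeV}. The convex part of our function is modeled on Uchiyama's lemma; see \cite{PTW}.

Section~\ref{s2} contains the definitions and the statements. In Section~\ref{s3} we derive \eqref{e:main} from \eqref{e:intro}. Section~\ref{s4} proves \eqref{e:intro} and ends with the construction of the Bellman function.

\section{Basic objects and main results}\label{s2}

\subsection{Basic definitions}
Let
$$
L=\sum_{j=0}^{2m}a_j\,\p_x^{2m-j}\p_y^j,\qquad P(\lambda)=\sum_{j=0}^{2m}a_j\lambda^j ,
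$$
where the $a_j$ are real, $a_{2m}=1$, and $P>0$ on $\R$. For a function $u$, put
$$
u_j=\p_x^{m-1-j}\p_y^ju,\qquad 0\le j<m .
$$
We consider two problems for the equation $Lu=0$ in $\Omega$, with $1<p<\infty$. Boundary values are nontangential limits almost everywhere.
\begin{itemize}
\item[$(D)_p$] Given $f\in L^p(\sigma;\R^m)$, find a solution with $u_j=f_j$ on $\p\Omega$ and $\|N(\nabla^{m-1}u)\|_p\lesssim\|f\|_p$.
\item[$(R)_p$] Given $g\in L^p(\sigma;\R^m)$, find a solution with $\tau\cdot\nabla u_j=g_j$ on $\p\Omega$ and $\|N(\nabla^mu)\|_p\lesssim\|g\|_p$.
\end{itemize}

Let $\A=\R[\lambda]/(P)$, with a fixed norm. We identify $F\in\A$ with its representative of degree less than $2m$, and write $\av F$ for the coefficient of $\lambda^{2m-1}$. The bilinear form $\av{FG}$ is nondegenerate. The subspace $\cP$ of polynomials of degree less than $m$ annihilates itself and has half the dimension, so it equals its annihilator. Hence the map
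$$
\sD:\A\to\R^m,\qquad \sD F=\big(\av{\lambda^jF}\big)_{0\le j<m},
$$
is onto and has kernel $\cP$.

Let $\lambda_k$ be the distinct roots of $P$ in the upper half-plane, with multiplicities $n_k$. By the Chinese remainder theorem,
\begin{equation}\label{e:crt}
\A\cong\bigoplus_k\A_k,\qquad \A_k=\C[\zeta]/(\zeta^{n_k}),\qquad \lambda\mapsto(\lambda_k+\zeta)_k .
\end{equation}
A function $h$ holomorphic in the upper half-plane therefore defines an element of $\A$ through its Taylor polynomials at the $\lambda_k$. We denote by $J$ the element defined by the constant $i$. For $F\in\A$, the number $\av F$ is the sum of all residues of $F/P$. Consequently
\begin{equation}\label{e:res}
\av h=2\Re\sum_k\operatorname*{Res}_{\lambda_k}\frac hP=\frac1\pi\int_\R\frac{\Im h(t)}{P(t)}\,dt,
\end{equation}
provided that $h=O(|\lambda|^{2m-2})$ at infinity and $h$ is continuous up to $\R$ apart from finitely many integrable power singularities.

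For $z=(x,y)$ put $Z=x+\lambda y\in\A$. This element is invertible when $z\neq0$. On $\p\Omega$ we have
$$
dZ=T\,d\sigma,\qquad T=\tau_1+\tau_2\lambda,\qquad |T|+|T^{-1}|\le C .
$$
A smooth function $H:\Omega\to\A$ is \emph{$\A$-analytic} if $\p_yH=\lambda\,\p_xH$. In that case $H\,dZ$ is closed, so $H=\p_xU$ for an $\A$-analytic $U$. If $U$ is $\A$-analytic and $u=\av U$, then
\begin{equation}\label{e:rep}
Lu=0,\qquad (u_j)_j=\sD(\p_x^{m-1}U),\qquad (\tau\cdot\nabla u_j)_j=\sD(T\,\p_x^mU).
\end{equation}

The Cauchy integral of $F\in L^p(\sigma;\A)$ is the $\A$-analytic function
$$
\cC F(z)=(2\pi J)^{-1}\int_{\p\Omega}F(z')\,(Z'-Z)^{-1}\,dZ' .
$$
Its kernel is smooth, odd and homogeneous of degree $-1$. We use the following standard consequences of the theorems of Coifman, McIntosh, Meyer and David \cite{CMM,CDM}, valid for $1<p<\infty$.
\begin{itemize}
\item One has $\|N(\cC F)\|_p\lesssim\|F\|_p$, and $\cC F$ has boundary values $\Pi F=\frac12F+\mathrm{p.v.}\,\cC F$.
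\item If graphs are parametrized by $x$, the operator $\Pi_t$ associated with $t\varphi$ is a norm continuous function of $t\in[0,1]$ on $L^p(\R;\A)$.
\end{itemize}
By Cauchy's formula, $\Pi$ is a projection. We call its range $\cH^p$ and identify $H\in\cH^p$ with $\cC H$. Since the kernel is odd, the adjoint of $\Pi$ under the pairing
\begin{equation}\label{e:pair}
[F,G]=\int_{\p\Omega}\av{FGT}\,d\sigma
\end{equation}
is $I-\Pi$. Thus the annihilator of $\cH^p$ is $\cH^{p'}$.

\subsection{Statement of main results}

\begin{thm}\label{t:main}
There are constants $c,C>0$, depending only on $L$, with the following properties.
\begin{itemize}
\item[(a)] If $|p-2|\le cM^{1-2m}$, then $(D)_p$ and $(R)_p$ are solvable above every graph with Lipschitz constant at most $M$. The data determine $\nabla^{m-1}u$ and $\nabla^mu$, respectively. The solution of $(R)_p$ satisfies
$$
\|\nabla^mu\|_{L^p(\sigma)}\le CM^{2m-1}\|g\|_{L^p(\sigma)} .
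$$
\item[(b)] If $M\ge C$, there is $p\in(2,\,2+CM^{1-2m})$ such that neither $(R)_p$ nor $(D)_{p'}$ is solvable in the wedge $\{y>-M|x|\}$.
\end{itemize}
\end{thm}

In a simply connected planar domain, the Stokes velocity fields are exactly the fields $(-\p_yu,\p_xu)$ with $\Delta^2u=0$. The case $L=\Delta^2$ therefore gives the following.

\begin{cor}
The Dirichlet problems for the biharmonic equation and for the Stokes system are solvable in $L^p$ above every planar graph with Lipschitz constant at most $M$ when $|p-2|\le cM^{-3}$. The order $M^{-3}$ is optimal.
\end{cor}

Part (a) rests on a weighted form of Cauchy's theorem, which is proved in Section~\ref{s4}.

\begin{thm}\label{t:key}
Let $3/2\le p\le3$. For every Lipschitz graph and every $H\in\cH^p$,
$$
\Big|\int_{\p\Omega}|H|^{p-2}H^2\,dZ\Big|\le C|p-2|\int_{\p\Omega}|H|^p\,d\sigma ,
$$
where $C$ depends only on $L$.
\end{thm}

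\section{Estimates for the boundary value problems}\label{s3}

In this section we assume Theorem~\ref{t:key} and deduce Theorem~\ref{t:main}.

\subsection{A pointwise Rellich inequality}
The exponent $1-2m$ enters through the following algebraic fact.

\begin{lm}\label{l:rellich}
For each $M\ge1$ there is a linear functional $\Lambda_M$ on $\A$, of norm at most $C$, such that
\begin{equation}\label{e:rellich}
\Lambda_M(TH^2)\ge M^{1-2m}|H|^2-C|H|\,|\sD(TH)|
\end{equation}
for all $H\in\A$ and all unit vectors $\tau$ with $|\tau_2|\le M\tau_1$.
\end{lm}

\begin{proof}
Using a fixed right inverse of $\sD$, write $H=H_0+H_1$ with $TH_0\in\cP$ and $|H_1|\le C|\sD(TH)|$. Replacing $H$ by $H_0$ changes $TH^2$ and $|H|^2$ by at most $C|H||\sD(TH)|$. We may thus assume that
$$
G:=TH=\sum_{j<m}G_j\lambda^j\in\cP .
$$
By continuity in $\tau$, with $G$ fixed, we may also assume $\tau_2\ne0$. Note that $\tau_1\ge1/(2M)$ and $|H|\le C|G|$.

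Let $F=TH^2\in\A$. Then $TF\equiv G^2$ modulo $P$, and $\deg G^2\le2m-2$. Comparing the coefficients of $\lambda^{2m}$ gives an identity between polynomials:
\begin{equation}\label{e:poly}
(\tau_1+\tau_2t)F(t)=G(t)^2+\tau_2\av FP(t).
\end{equation}
Put $t_0=-\tau_1/\tau_2$ and
$$
\rho=\tau_2^{m-1}G(t_0)=\sum_{j<m}G_j(-\tau_1)^j\tau_2^{m-1-j},\qquad
r=\frac{\rho^2}{\tau_2^{2m}P(t_0)} .
$$
By ellipticity, $c\rho^2\le r\le C\rho^2$. Setting $t=t_0$ in \eqref{e:poly} yields $\av F=-\tau_2r$. Since $\tau_1\av F+\tau_2\av{\lambda F}=\av{G^2}=0$, we get
\begin{equation}\label{e:top}
\av{\lambda F}=\tau_1r .
\end{equation}
If $m=1$, then $\rho=G$, and a multiple of $F\mapsto\av{\lambda F}$ is the required functional.

Let $m\ge2$, and let $\mathrm{E}$ denote the average over $|t|\le1/(2M)$. On this interval $\tau_1/2\le\tau_1+\tau_2t\le2\tau_1$. Hence \eqref{e:poly} gives
$$
\mathrm{E}F\ge\frac{\mathrm{E}G^2}{2\tau_1}-C_1\frac r{\tau_1},\qquad C_1=2\max_{[-1,1]}P .
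$$
On the other hand, \eqref{e:top} gives $4\av{\lambda F}\ge r/(M^2\tau_1)$. The functional
$$
\Lambda(F)=M^{-2}\,\mathrm{E}F+4(C_1+1)\av{\lambda F}
$$
has norm at most $C$, and we have shown that
\begin{equation}\label{e:lower}
\Lambda(F)\ge\frac{c\,s^2}{M^2\tau_1},\qquad s^2:=\mathrm{E}G^2+\rho^2 .
\end{equation}

It remains to bound $G$ by $s$. Rescaling the interval shows that $|G_j|\le CM^js$. For the top coefficient we use $\rho$ instead. Since $M\tau_1\ge1/2$,
$$
\tau_1^{m-1}|G_{m-1}|\le|\rho|+\sum_{j\le m-2}\tau_1^j|G_j|\le C(M\tau_1)^{m-2}s .
$$
Altogether $|G|\le CM^{m-2}s/\tau_1$. Now \eqref{e:lower} gives
$$
\Lambda(F)\ge c\,\tau_1M^{2-2m}|G|^2\ge c\,M^{1-2m}|H|^2 .
$$
We take $\Lambda_M$ to be a constant multiple of $\Lambda$.
\end{proof}

\subsection{Solving the two problems}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
Let $H\in\cH^p$. Multiply \eqref{e:rellich} by $|H|^{p-2}$ and integrate over the part of $\p\Omega$ where $H\ne0$. Theorem~\ref{t:key} and H\"older's inequality give
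$$
M^{1-2m}\|H\|_p^p\le C|p-2|\,\|H\|_p^p+C\|H\|_p^{p-1}\|\sD(TH)\|_p .
$$
If $|p-2|\le cM^{1-2m}$, the first term on the right can be absorbed, and so
\begin{equation}\label{e:apriori}
\|H\|_p\le CM^{2m-1}\|\sD(TH)\|_p .
\end{equation}
After decreasing $c$, the same holds with $p'$ in place of $p$.

\emph{The regularity problem.} We claim that $H\mapsto\sD(TH)$ maps $\cH^p$ onto $L^p(\sigma;\R^m)$. Suppose first that $\varphi=0$. By \eqref{e:res},
$$
\av{JA^2}=\frac1\pi\int_\R\frac{A^2}{P}\,dt>0\qquad\text{for }0\ne A\in\cP .
$$
Thus $\sD$ is a bijection from $J\cP$ to $\R^m$. Given $g$, choose $A\in L^p(\R;\cP)$ with $\sD(JA)=g$. The function $H=2\Pi(JA)$ differs from $JA$ by a real multiple of the Hilbert transform of $A$, which takes values in $\cP$. Hence $\sD H=g$.

For general $\varphi$, consider the graphs of $t\varphi$, $0\le t\le1$. Estimate \eqref{e:apriori} holds for each of them, so each of the corresponding operators is injective with closed range. For $t'$ near $t$, the projection $\Pi_{t'}$ maps the range of $\Pi_t$ isomorphically onto its own range, and is close to the identity there. The index is therefore locally constant in $t$. It vanishes at $t=0$, which proves the claim.

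Given $g$, take $H\in\cH^p$ with $\sD(TH)=g$, and an $\A$-analytic $U$ with $\p_x^mU=H$. By \eqref{e:rep}, $u=\av U$ solves $(R)_p$. Since $|\nabla^mu|\le C|H|$, the stated bound follows from \eqref{e:apriori}.

\emph{The Dirichlet problem.} What we have just proved, applied with the exponent $p'$, says that
$$
L^{p'}(\sigma;\A)=\cH^{p'}\oplus\{H:TH\in\cP\ \text{a.e.}\}.
$$
Taking annihilators under \eqref{e:pair}, we obtain $L^p(\sigma;\A)=\cH^p\oplus L^p(\sigma;\cP)$. Thus $\sD:\cH^p\to L^p(\sigma;\R^m)$ is an isomorphism. If $\sD V=f$ and $\p_x^{m-1}U=V$, then $\av U$ solves $(D)_p$.

\emph{Uniqueness.} We use the usual duality argument. Let $Lu=0$ and $N(\nabla^ku)\in L^p$, where $k=m-1$ or $k=m$, and suppose that the corresponding data vanish. Let $\Gamma$ be the standard fundamental solution of $L$. Take $\psi\in C_c^\infty(\Omega)$ and $|\alpha|=2m+1$, and put $v_0=\p^\alpha(\Gamma*\psi)$. Then $\nabla^jv_0=O(|z|^{-3-j})$ at infinity. Subtract from $v_0$ a solution of the other problem, with exponent $p'$ and with the same data as $v_0$. The result is a function $v$ with zero data and $Lv=\p^\alpha\psi$.

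Of the functions $u$ and $v$, call $u_D$ the one attached to the Dirichlet problem and $u_R$ the other. Integrating along vertical translates of $\p\Omega$, we see that after subtracting polynomials, of degrees less than $m-1$ and $m$ respectively, all their derivatives of order less than $m$ vanish on $\p\Omega$. With $d=y-\varphi(x)$, set
$$
n_D=\sum_{j\le2m}d^{\,j-m+1}|\nabla^ju_D|,\qquad n_R=\sum_{j\le2m}d^{\,j-m}|\nabla^ju_R| .
$$
Estimate the low derivatives by integrating along vertical segments, and the high ones by interior estimates. This shows that $\sup_dn_D$ and $\sup_dn_R$, as functions of $x$, lie in dual Lebesgue spaces. It also shows that, for almost every $x$, $n_D\to0$ both as $d\to0$ and as $d\to\infty$.

Let $\chi$ be smooth, equal to $1$ for $\delta\le d\le1/\delta$, supported in $\delta/2\le d\le2/\delta$, and such that $|\nabla^j\chi|\lesssim d^{-j}$. Integration by parts gives $\int uL(\chi v)=0$. For small $\delta$ it follows that
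$$
\Big|\int_\Omega u\,\p^\alpha\psi\Big|\lesssim\int_{\operatorname{supp}\nabla\chi}\frac{n_Dn_R}{d}\,dx\,dy .
$$
The right side tends to $0$ with $\delta$, by dominated convergence. Hence $u$ is a polynomial, and $N(\nabla^ku)\in L^p$ forces $\nabla^ku=0$.
\end{proof}

\subsection{The wedge}
Let now $\Omega=\{y>-M|x|\}$ and $\kappa=1/M$.

\begin{lm}\label{l:wedge}
If $M\ge C$, there is $\gamma$ with $\frac12<\gamma<\frac12+CM^{1-2m}$ and $\gamma\le\frac34$ that has the following property. For each of $\beta=\gamma$ and $\beta=-\gamma$ there is a nonzero $\A$-analytic function $Y$ on $\overline\Omega\setminus\{0\}$, homogeneous of degree $\beta$, whose boundary values lie in $\cP$.
\end{lm}

\begin{proof}
The boundary rays pass through $(\pm\kappa,-1)$, where $Z$ equals $Z_\pm=\pm\kappa-\lambda$. Regard $\lambda$ as a point of the upper half-plane, and choose a branch of $\log Z$ that is continuous on $\overline\Omega\setminus\{0\}$ and holomorphic in $\lambda$. From $Z_+$ to $Z_-$ the argument increases by an amount between $\pi$ and $2\pi$. Hence
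$$
\mu:=Z_-^\gamma Z_+^{-\gamma}=e^{2\pi i\gamma}\Big(\frac{\lambda+\kappa}{\lambda-\kappa}\Big)^\gamma ,
$$
with the principal branch on the right. For $A\in\cP$ and $\frac12\le\gamma\le\frac34$, formula \eqref{e:res} gives
$$
\pi\av{\mu A^2}=\Big(\sin\pi\gamma\int_{|t|<\kappa}+\ \sin2\pi\gamma\int_{|t|>\kappa}\Big)
\Big|\frac{t+\kappa}{t-\kappa}\Big|^\gamma\frac{A(t)^2}{P(t)}\,dt .
$$
At $\gamma=\frac12$ this quadratic form is positive definite on $\cP$. At $A=\lambda^{m-1}$ it is at most $C\kappa^{2m-1}-c(\gamma-\frac12)$. It is therefore degenerate for some $\gamma$ in the stated interval. For that $\gamma$ there is $0\ne A\in\cP$ such that $\mu A$ annihilates $\cP$, which means $\mu A\in\cP$. Take $Y=AZ_+^{-\gamma}Z^\gamma$ and $Y=\mu AZ_+^\gamma Z^{-\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Put $p=1/(1-\gamma)$, so that $p'=1/\gamma$. Let $Y=\sum_{j<2m}Y_j\lambda^j$ be one of the functions from Lemma~\ref{l:wedge}. Let $U$ be the multiple of $Z^{m-1+\beta}$ with $\p_x^{m-1}U=Y$, and put $v=\av U$. On the two rays $\nabla^{m-1}v=0$ by \eqref{e:rep}. The lower derivatives vanish there too, by Euler's identity.

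The coefficient of $\lambda^j$ in $\lambda Y$ is $Y_{j-1}-a_j\av Y$, where $Y_{-1}=0$. It follows that
$$
\p_yY_j=\p_xY_{j-1}-a_j\p_x^mv,\qquad Y_{m-1}=\sum_{j\ge m}a_j\av{\lambda^{j-m}Y}.
$$
Let $u$ solve $Lu=0$ near $\overline\Omega$, and put $\omega=\sum_{j<m}Y_j\,du_j$. The last two formulas give $d\omega=b(u,v)\,dx\wedge dy$, where
$$
b(u,v)=\sum_{j<m}a_j\,(\p_x^{m-j}\p_y^ju)\,\p_x^mv+\sum_{j\ge m}a_j\,(\p_y^mu)\,\p_x^{2m-j}\p_y^{j-m}v .
$$
Let $\chi\ge0$ be a radial cutoff equal to $1$ for $2r_1\le|z|\le r_2$, supported in $r_1\le|z|\le2r_2$, and with $|\nabla^j\chi|\lesssim|z|^{-j}$. Then $\int_\Omega b(u,\chi v)=\pm\int_\Omega\chi v\,Lu=0$. Stokes' theorem now gives
\begin{equation}\label{e:stokes}
\int_{\p\Omega}\chi\omega=\int_\Omega d\chi\wedge\omega+\int_\Omega\big(\chi b(u,v)-b(u,\chi v)\big)=\int_\Omega K\cdot\nabla^mu .
\end{equation}
Here $K$ is supported in the two dyadic annuli where $\chi$ varies, and $|K|+|z||\nabla K|\lesssim|z|^{\beta-1}$. We will use the elementary bound
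$$
\frac1r\int_{\Omega\cap\{|z|<r\}}|F|+\int_{\p\Omega\cap\{|z|<r\}}|F|\,d\sigma\lesssim r^{1/q'}\|NF\|_q .
$$

Take $\beta=-\gamma$, and suppose that $u$ solves $(R)_p$ with data $g$. Apply \eqref{e:stokes} to $u(x,y+\delta)$ and let $\delta\to0$. We obtain, uniformly in $r_1$ and $r_2$,
$$
\Big|\int_{\p\Omega}\chi\sum_{j<m}Y_jg_j\,d\sigma\Big|\lesssim\|N(\nabla^mu)\|_p .
$$
On $\p\Omega$ the vector $(Y_j)_{j<m}$ is nonzero and homogeneous of degree $-1/p'$, so it is not in $L^{p'}$. Hence there is $g\in L^p$ for which $\sum Y_jg_j$ is nonnegative and not integrable. For this $g$ there is no solution.

Next take $\beta=\gamma$, and suppose that $u$ solves $(D)_{p'}$ with data $f$. Integrate by parts once on each side of \eqref{e:stokes} before letting $\delta\to0$. This gives
$$
\Big|\int_{\p\Omega}\chi\sum_{j<m}f_j\,\tau\cdot\nabla Y_j\,d\sigma\Big|\lesssim\|N(\nabla^{m-1}u)\|_{p'} .
$$
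The vector $(\tau\cdot\nabla Y_j)_{j<m}$ is nonzero and homogeneous of degree $-1/p$, and we conclude in the same way.
\end{proof}

\section{The Bellman function proof of Theorem~\ref{t:key}}\label{s4}

Fix a factor $\A_k$ of \eqref{e:crt} and put $\nu=\zeta/\Im\lambda_k$. Let $\delta>0$ be a small absolute constant, to be chosen in Section~\ref{s4.1}. We give $\A_k$ the Hermitian norm for which the elements $(\nu/\delta)^j$, $0\le j<n_k$, are orthonormal. Multiplication by $\nu$ then has norm at most $\delta$. For $f=(f_1,f_2)\in\A_k^2$ we write $|f|^2=|f_1|^2+|f_2|^2$ and $f^2=f_1^2+f_2^2$. The second component serves only to keep $f$ away from zero.

The Bellman function will be defined on
$$
D=\{X=(f,\ell)\in\A_k^2\times\C:\ f\ne0,\ |\theta|\le\pi\},\qquad\theta:=\Im\ell .
$$
Put $S(\theta)=e^{i\theta}+\nu\sin\theta$. At a point $X\in D$, define a linear map on tangent vectors $v=(v_f,v_\ell)$ by
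$$
\cA v=\big(S'(\theta)S(\theta)^{-1}v_f,\ iv_\ell\big).
$$
For a smooth real function $B$ on $D$, let $\alpha$ be the one-form $\alpha(v)=dB(\cA v)$. Writing $\nabla_v$ for the derivative in $X$ along $v$, define the quadratic form
\begin{equation}\label{e:L}
\begin{split}
\cL B[v]&=(\nabla_{\cA v}\alpha)(v)-(\nabla_v\alpha)(\cA v)\\
&=d^2B(\cA v,\cA v)-d^2B(v,\cA^2v)\\
&\qquad+dB\big((\nabla_{\cA v}\cA)v-(\nabla_v\cA)\cA v\big).
\end{split}
\end{equation}

\begin{thm}\label{t:bellman}
Let $3/2\le p\le3$, and let $\Lambda$ be a real linear functional of norm one on $\A_k$. There is a smooth function $B$ on $D$, homogeneous of degree $p$ in $f$, such that
\begin{itemize}
\item[(i)] $B\le e^{\Re\ell}\big(C|p-2|\,|f|^p-|f|^{p-2}\Lambda(f^2S(\theta))\big)$,
\item[(ii)] $\cL B\ge0$.
\end{itemize}
\end{thm}

The function is constructed in Section~\ref{s4.1}. We first show how it is used.

\begin{proof}[Proof of Theorem~\ref{t:key}]
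We begin with two reductions. The functions $\cC H(x,y+s)$ tend to $H$ in $L^p(\sigma)$ as $s\downarrow0$. Truncating the density and passing to Riemann sums, we see that $H$ is a limit in $L^p(\sigma)$ of finite sums $\sum c_j(Z-Z_j)^{-1}$, with $c_j\in\A$ and poles strictly below the graph. So we may assume that $H$ is such a sum. Next choose $\varphi_n\in C_c^\infty(\R)$ with uniformly bounded slopes, such that $\varphi_n\to\varphi$ locally uniformly and $\varphi_n'\to\varphi'$ almost everywhere. By dominated convergence we may assume that $\varphi\in C_c^\infty(\R)$.

Second, let $H_k$ be the component of $H$ in $\A_k$. For $r$ in a bounded interval of $[0,\infty)$ we have $|r^2-r^p|\le C|p-2|$. Taking $r=|H_k|/|H|$ gives
$$
\big||H|^{p-2}H_k^2-|H_k|^{p-2}H_k^2\big|\le C|p-2|\,|H|^p .
$$
Thus it suffices to prove the inequality for $H_k$. We prove it for the pair
$$
\widetilde H=\big(H_k,\ \epsilon(Z-Z_0)^{-1}\big),
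$$
where $z_0$ is a point below the graph, and then let $\epsilon\to0$.

The real linear map $z_k=x+\lambda_ky$ preserves orientation and changes lengths by factors depending only on $L$. In $\A_k$ we have $Z=z_k+\nu\Im z_k$. The image of $\Omega$ is a smooth domain that coincides with the upper half-plane outside a compact set. Let $\Phi(w)$, $w=\xi+i\eta$, map the upper half-plane conformally onto it, with $\Phi(w)/w\to1$ at infinity. Then $\ell=\log\Phi'$ is smooth up to the boundary, and by reflection it is holomorphic and zero at infinity. The tangent vector $1+\lambda_k\varphi'$ never lies on $(-\infty,0]$. Hence $\theta=\Im\ell$ satisfies $|\theta|\le\pi$ on the boundary, and everywhere by the maximum principle. This is the only quantitative information about the graph that we use.

Put $f=\widetilde H\circ\Phi$. Then $X=(f,\ell)$ takes values in $D$. In the variable $w$,
\begin{equation}\label{e:Z}
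\p_\xi Z=e^{\Re\ell}S(\theta),\qquad \p_\eta Z=e^{\Re\ell}S'(\theta).
\end{equation}
Since $d\widetilde H=\p_x\widetilde H\,dZ$ and $\ell$ is holomorphic, we get $X_\eta=\cA X_\xi$. Therefore $\p_\eta B(X)=\alpha(X_\xi)$. Differentiating once more, and noting that the terms $\alpha(X_{\xi\eta})$ cancel, we find
$$
\p_\eta^2B(X)-\p_\xi\big(\alpha(X_\eta)\big)=\cL B[X_\xi].
$$
Multiply this identity by $\eta$ and integrate over a large half-disc. At infinity $|f|$ is comparable to $|w|^{-1}$ and $\nabla f=O(|w|^{-2})$. So $B(X)=O(|w|^{-p})$, while $\alpha(X_\xi)$ and $\alpha(X_\eta)$ are $O(|w|^{-p-1})$. As $p>1$, the contribution of the half-circle tends to zero. We arrive at the Green formula
$$
\int_\R B(X(\xi,0))\,d\xi=\iint_{\eta>0}\eta\,\cL B[X_\xi]\,d\xi\,d\eta .
$$
By (ii) the right side is nonnegative. By (i) and \eqref{e:Z}, this implies
$$
\Lambda\Big(\int_{\p\Omega}|\widetilde H|^{p-2}\widetilde H^2\,dZ\Big)\le C|p-2|\int_{\p\Omega}|\widetilde H|^p\,|dz_k| .
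$$
Since $\Lambda$ is arbitrary and $|dz_k|\le C\,d\sigma$, the theorem follows.
\end{proof}

\subsection{Construction of the Bellman function: proof of Theorem~\ref{t:bellman}}\label{s4.1}
We measure tangent vectors and derivatives at $X\in D$ in the norm
$$
\|v\|^2=\frac{|v_f|^2}{|f|^2}+|v_\ell|^2,
$$
and we put $R=|f|^pe^{\Re\ell}$. The function $B$ is assembled from
$$
B_0=e^{\Re\ell}\Lambda\big(f^2S(\theta)\big),\qquad B_1=R\,e^{\theta^2}.
$$

\begin{lm}\label{l:null}
One has $\cL B_0=0$.
\end{lm}

\begin{proof}
A direct computation gives
$$
dB_0(\cA v)=e^{\Re\ell}\Lambda\big(2(f\cdot v_f)S'+f^2S'\Re v_\ell-f^2S\Im v_\ell\big).
$$
Since $S''=-S$, this is the differential of $e^{\Re\ell}\Lambda(f^2S')$. Thus the form $\alpha$ is exact, and the first line of \eqref{e:L} vanishes.
\end{proof}

\begin{lm}\label{l:convex}
If $\delta$ is a sufficiently small absolute constant, then $\cL B_1[v]\ge cR\|v\|^2$ on $D$.
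\end{lm}

\begin{proof}
All constants in this proof are absolute. We have
$$
S'S^{-1}=i+\nu e^{-i\theta}S^{-1}.
$$
Hence $\cA=i+O(\delta)$ and $\nabla\cA=O(\delta)$. The first two derivatives of $B_1$ are $O(R)$. By \eqref{e:L},
$$
\cL B_1[v]=d^2B_1(v,v)+d^2B_1(iv,iv)+O(\delta)R\|v\|^2 .
$$
The first two terms form the Laplacian of $w\mapsto B_1(X+wv)$ at $w=0$. Write $B_1=e^\psi$ with $\psi=p\log|f|+\Re\ell+\theta^2$. Write also $v_f=af+v^\perp$, where $a\in\C$ and $v^\perp$ is orthogonal to $f$. Then this Laplacian equals
$$
B_1\big(\Delta\psi+|\nabla\psi|^2\big)
=B_1\Big(2p\frac{|v^\perp|^2}{|f|^2}+2|v_\ell|^2+\big|pa+(1-2i\theta)v_\ell\big|^2\Big).
$$
Since $|\theta|\le\pi$, the last bracket is at least a constant multiple of
$$
\frac{|v^\perp|^2}{|f|^2}+|v_\ell|^2+|a|^2=\|v\|^2 .
$$
As $B_1\ge R$, the error term is absorbed when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bellman}]
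Let $W=|f|^{p-2}$. Its first two derivatives are at most $C|p-2|W$. The function $B_0$ and its first derivative are at most $C|f|^2e^{\Re\ell}$. Expand $\cL(WB_0)$ by the product rule. The terms in which no derivative falls on $W$ add up to $W\cL B_0$, which is zero by Lemma~\ref{l:null}. Therefore
$$
\big|\cL(WB_0)[v]\big|\le C|p-2|\,R\|v\|^2 .
$$
By Lemma~\ref{l:convex}, the function
$$
B=C_2|p-2|\,B_1-WB_0
$$
satisfies (ii) if $C_2$ is large enough, depending only on $L$. It satisfies (i) because $B_1\le e^{\pi^2}R$.
\end{proof}

\section{Conclusion}\label{s5}

We have shown that, for planar graph domains, the interval of solvability around $p=2$ has length of order $M^{1-2m}$. The order depends on the operator only through $m$. The whole loss occurs in the finite-dimensional Lemma~\ref{l:rellich}, since the analytic estimate, Theorem~\ref{t:key}, does not involve $M$.

Our result gives the order of the critical exponent, not its exact value. For the Laplacian the wedge is exactly extremal. We do not know whether this remains true for $m\ge2$, even to leading order as $M\to\infty$. Deciding this by the present method would require a Bellman function with optimal constants.

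It is also natural to ask whether the law $M^{1-2m}$ holds in higher dimensions. Our proof does not address this, because it uses a conformal map to turn the direction of the boundary into a bounded harmonic function.

\end{document}
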